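\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\intercal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
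\DeclareMathOperator{\diag}{diag}

\title[Beam networks with large data]{Networks of geometrically exact beams with large data: global well-posedness and global stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider networks of geometrically exact beams with rigid joints, in the intrinsic formulation. We prove that every such network is globally well-posed for all data of finite energy, and that higher regularity persists. If the network is a tree with velocity feedback at all simple nodes but at most one, the energy of every solution decays exponentially, with constants that do not depend on the solution. All $H^k$ norms then decay at the rate of the linearized system. The condition on the graph is sharp: for generic coefficients, it is necessary even for local exponential stability. For the $L^2$ and $H^1$ results, the mass and flexibility matrices need only have bounded variation. Exponential stability was previously known for small data, on a single beam or on a star controlled at every simple node. The proofs use the fact that the nonlinearity comes from an alternating trilinear form, so that it is a null form and drops out of a suitable Lyapunov functional.
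\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Slender wings, turbine blades and soft robotic arms can move far from their rest shape. The \emph{geometrically exact beam model} (GEB) of Reissner \cite{Reissner} and Simo \cite{Simo} is designed for such motions. Its unknowns are the position $\bp(x,t)\in\R^3$ of the centerline and the orientation $\bR(x,t)\in\mathrm{SO}(3)$ of the cross sections. The \emph{intrinsic} model (IGEB) of Hodges \cite{Hodges} uses instead the velocities $v$ and the internal forces and moments $z$, given by
\begin{equation}\label{eq:transfo}
v=\begin{bmatrix}\bR^\tr\partial_t\bp\\ \mathrm{vec}(\bR^\tr\partial_t\bR)\end{bmatrix},\qquad
z=\bC^{-1}\begin{bmatrix}\bR^\tr\partial_x\bp-e_1\\ \mathrm{vec}(\bR^\tr\partial_x\bR-R^\tr R')\end{bmatrix}.
\end{equation}
Here $\bC(x)$ is the flexibility matrix and $R(x)$ is the orientation at rest. The state $y=(v,z)\in\R^{12}$ solves a hyperbolic system
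\[
\partial_ty+A(x)\partial_xy+\overline B(x)y=\overline g(x,y)
\]
with a quadratic source $\overline g$.

Rodriguez \cite{R} derived the corresponding system for tree-shaped networks and proved that it is locally well-posed for small data. Her main theorem states that a star-shaped network with velocity feedback at all simple nodes is locally exponentially stable in $H^1$ and $H^2$. She left open whether one control can be removed, and pointed out that her argument does not readily extend to other trees. The smallness assumption is a further limitation, since the purpose of the model is to describe large motions.

\subsection{Our contributions}
We remove the restriction on the data, and find the sharp condition on the graph.
\begin{itemize}
\item Theorem \ref{thm:wp} gives a unique global solution on any network, with or without cycles and feedback, for data of any size in $L^2$ or $H^k$.
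\item Theorem \ref{thm:stab} gives \emph{global} exponential stability on every tree with at most one uncontrolled simple node, and identifies the possible decay rates.
\item Theorem \ref{thm:conv} shows that, for generic coefficients, no other network is even locally exponentially stable.
\item Corollary \ref{cor:geb} translates the decay into convergence of positions and rotations.
\end{itemize}
In \cite{R}, the $H^k$ results ($k=1,2$) require $C^{k+1}$ mass and flexibility matrices and a $C^{k+1}$ diagonalization of $A$. Theorems \ref{thm:wp} and \ref{thm:stab} need no such diagonalization, so the wave speeds may cross in an arbitrary way.

\subsection{Outline}
Section \ref{sec:model} contains the model, the results and a discussion of related work. The algebraic structure of $\overline g$ is the subject of Section \ref{sec:alg}. The three theorems are proved in Sections \ref{sec:wp}, \ref{sec:stab} and \ref{sec:conv}. An interpolation lemma is deferred to Appendix \ref{app}.

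\subsection{Notation}
The Euclidean product is $\ip{\cdot}{\cdot}$, and $|\cdot|$ is the Euclidean norm or the induced matrix norm. A prime is a derivative in $x$, and $e_1,e_2,e_3$ is the standard basis of $\R^3$. For $a\in\R^3$, $\widehat a$ is the matrix of $b\mapsto a\times b$, and $\mathrm{vec}(\widehat a)=a$. Constants $C$ may change from line to line. They depend on the network, on the regularity index $k$, and on the quantities indicated.

\section{The model and main results}\label{sec:model}

\subsection{The model}
The network is a finite connected graph whose edges $i\in\cI=\{1,\dots,N\}$ are identified with intervals $[0,\ell_i]$. Each edge joins two distinct nodes. As in \cite{LRW}, $\cI^n$ is the set of edges incident to the node $n$, and $x_i^n\in\{0,\ell_i\}$ is the end of the edge $i$ located at $n$. We set $\tau_i^n=-1$ if $x_i^n=0$ and $\tau_i^n=1$ otherwise. A node is \emph{simple} if it has one incident edge, and \emph{multiple} otherwise.

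The beam $i$ has a mass matrix $\bM_i(x)\in\R^{6\times6}$, a flexibility matrix $\bC_i(x)\in\R^{6\times6}$ and a rest orientation $R_i(x)\in\mathrm{SO}(3)$. Its curvature at rest is $\Upsilon_i=\mathrm{vec}(R_i^\tr R_i')$. The following assumption is in force throughout.

\begin{assumption}\label{as}
The matrices $\bM_i,\bC_i$ are symmetric, uniformly positive definite and of bounded variation, and $R_i$ is Lipschitz. In statements about $H^k$ with $k\ge2$, we also require $\bM_i,\bC_i,\Upsilon_i\in W^{k-1,\infty}(0,\ell_i)$.
\end{assumption}

For $a=(a_1,a_2)\in\R^3\times\R^3$, put
\[
L(a)=\begin{bmatrix}\widehat a_2&0\\ \widehat a_1&\widehat a_2\end{bmatrix}.
\]
Let $\bE_i=L((e_1,\Upsilon_i))$ and $\overline R_i=\diag(R_i,R_i)$, and define the $12\times12$ matrices
\[
Q_i=\begin{bmatrix}\bM_i&0\\0&\bC_i\end{bmatrix},\qquad
J=\begin{bmatrix}0&I\\I&0\end{bmatrix},\qquad
P_i=\begin{bmatrix}0&\bE_i\\-\bE_i^\tr&0\end{bmatrix}.
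\]
The coefficients of the IGEB model are $A_i=-Q_i^{-1}J$, $\overline B_i=-Q_i^{-1}P_i$ and
\begin{equation}\label{eq:g}
\overline g_i(x,y)=Q_i^{-1}\begin{bmatrix}L(\bC_iz)z-L(v)\bM_iv\\ L(v)^\tr\bC_iz\end{bmatrix},\qquad y=(v,z).
\end{equation}
This is the source of \cite{R}, rearranged using the antisymmetry of the cross product. The state $y=(y_i)_{i\in\cI}$, with $y_i=(v_i,z_i)$, solves
\begin{equation}\label{eq:syst}
\begin{dcases}
\partial_ty_i+A_i\partial_xy_i+\overline B_iy_i=\overline g_i(x,y_i)& i\in\cI,\\
(\overline R_iv_i)(x_i^n,t)=\nu_n(t)& i\in\cI^n,\ n\text{ any node},\\
{\textstyle\sum_{i\in\cI^n}}\tau_i^n(\overline R_iz_i)(x_i^n,t)=-K_n\nu_n(t)& n\text{ not clamped},\\
\nu_n(t)=0& n\text{ clamped},\\
y(\cdot,0)=y^0.
\end{dcases}
\end{equation}
The second line says that the beams meeting at $n$ have a common velocity, which we call $\nu_n$. The matrices $K_n$ are symmetric and positive semi-definite (they are written $\overline K_n$ in \cite{R}). Only simple nodes may be clamped, and we put $K_n=0$ there. Every other simple node is either \emph{free} ($K_n=0$) or \emph{controlled} ($K_n$ positive definite). Lines two to four of \eqref{eq:syst} are the \emph{nodal conditions}.

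\subsection{Main results}
Let $\bH^k=\prod_iH^k(0,\ell_i;\R^{12})$. On $\bL^2=\bH^0$ we use the energy norm
\[
\|y\|^2=\sum_{i\in\cI}\int_0^{\ell_i}\ip{y_i}{Q_iy_i}\,dx.
\]
We often omit the index $i$. The linear part of \eqref{eq:syst} is the operator
\[
\cA y=Q^{-1}(Jy'+Py),\qquad D(\cA)=\{y\in\bH^1:\ y\text{ fulfills the nodal conditions}\}.
\]
It generates a contraction semigroup on $\bL^2$ (Lemma \ref{lem:semigroup}). We write $G$ for the symmetric bilinear map, depending on $x$, such that $G(y,y)=\overline g(x,y)$.

\begin{definition}
A \emph{solution} of \eqref{eq:syst} on $[0,T)$ is a function $y\in C^0([0,T);\bL^2)$ such that $G(y,y)\in L^1_{\rm loc}([0,T);\bL^2)$ and
\[
y(t)=e^{t\cA}y^0+\int_0^te^{(t-s)\cA}G(y(s),y(s))\,ds.
\]
For $y^0\in\bH^k$, define $y^j\in\bH^{k-j}$, $1\le j\le k$, by
\begin{equation}\label{eq:yj}
y^{j+1}=-A(y^j)'-\overline By^j+\sum_{l=0}^j\binom jlG(y^l,y^{j-l}).
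\end{equation}
The datum $y^0$ is \emph{$k$-admissible} if $y^0,\dots,y^{k-1}\in D(\cA)$. The system is \emph{locally $\bH^k$ exponentially stable with rate $\beta>0$} if there are $\eps,\eta>0$ such that, for each $k$-admissible $y^0$ with $\|y^0\|_{\bH^k}\le\eps$, the solution fulfills $\|y(t)\|_{\bH^k}\le\eta e^{-\beta t}\|y^0\|_{\bH^k}$ for all $t\geq0$.
\end{definition}

Every element of $\bL^2$ is $0$-admissible. For $k=1,2$, admissibility means the compatibility conditions of \cite{R}. The $C^0_t\bH^1$ solutions considered there are solutions in our sense.

\begin{theorem}[Global well-posedness for all networks]\label{thm:wp}
For every $y^0\in\bL^2$, System \eqref{eq:syst} has a unique solution on $[0,\infty)$, and $\|y(t)\|$ is nonincreasing. For each $T>0$, the map $y^0\mapsto y\in C^0([0,T];\bL^2)$ is Lipschitz on bounded subsets of $\bL^2$. If $y^0$ is $k$-admissible, then $y\in C^j([0,\infty);\bH^{k-j})$ for $0\le j\le k$.
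\end{theorem}

Stabilization is governed by the following condition, which puts no constraint on $K_n$ at the multiple nodes:
\begin{equation}\label{T}
\text{the graph is a tree, and at most one simple node is not controlled.}\tag{T}
\end{equation}
We say that $\beta>0$ is a \emph{linear decay rate} if $\sup_{t\ge0}e^{\beta t}\|e^{t\cA}\|<\infty$.

\begin{theorem}[Global stabilization for tree-shaped networks]\label{thm:stab}
Assume \eqref{T}.
\begin{enumerate}[label=\alph*)]
\item There exist $\eta\ge1$ and a linear decay rate $\beta_0$ such that
\[
\|y(t)\|\le\eta e^{-\beta_0t}\|y^0\|\qquad\text{for all }y^0\in\bL^2,\ t\ge0.
\]
\item Let $\beta$ be any linear decay rate, $k\ge0$ and $r>0$. There exists $\eta_k=\eta_k(r,\beta)$ such that, for all $k$-admissible $y^0$ with $\|y^0\|\le r$,
\[
\|y(t)\|_{\bH^k}\le\eta_k\,e^{-\beta t}\|y^0\|_{\bH^k}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
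\end{theorem}

The constant in b) depends on the datum only through its energy, and this dependence cannot be removed in general (Remark \ref{rem:overshoot}). No other rate $\beta$ is possible, even for small data (Proposition \ref{prop:lin}). Bounded variation cannot be replaced by H\"older continuity (Remark \ref{rem:holder}).

For the converse, let $\mu_{i1}^2\le\dots\le\mu_{i6}^2$, with $\mu_{ij}(x)>0$, be the eigenvalues of $\bC_i^{1/2}\bM_i\bC_i^{1/2}$. The wave speeds are $1/\mu_{ij}$, and the travel times are $T_{ij}=\int_0^{\ell_i}\mu_{ij}\,dx$. We call the coefficients \emph{nonresonant} if all $\bM_i,\bC_i$ are $C^1$, if $\mu_{i1}(x)<\dots<\mu_{i6}(x)$ for all $i$ and $x$, and if the $6N$ numbers $T_{ij}$ are linearly independent over $\mathbb Q$.

\begin{theorem}[Necessity of \eqref{T}]\label{thm:conv}
Let $k\ge0$.
\begin{enumerate}[label=\alph*)]
\item If the network has a cycle or two clamped nodes, it is not locally $\bH^k$ exponentially stable.
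\item If the coefficients are nonresonant and \eqref{T} fails, the network is not locally $\bH^k$ exponentially stable.
\item For each integer $m\ge1$, the nonresonant coefficients form a dense $G_\delta$ subset of the positive definite coefficients $(\bM_i,\bC_i)_{i\in\cI}$ of class $C^m$.
\end{enumerate}
\end{theorem}

Thus, for generic coefficients, local exponential stability, global exponential stability and \eqref{T} are equivalent. Some assumption on the coefficients is needed in b), as Remark \ref{rem:resonant} shows.

\subsection{Brief state of the art}
Local exponential stabilization of a single IGEB is due to Rodriguez and Leugering \cite{RL}, and that of fully controlled stars to Rodriguez \cite{R}; see also the thesis \cite{Rthesis}. Artola et al.\ \cite{Artola} optimized estimates of the region of attraction for a single beam. By Theorem \ref{thm:stab}, this region is the whole space. For general networks, Leugering, Rodriguez and Wang \cite{LRW} obtained classical solutions on any given time interval for small enough data, and inverted the transformation \eqref{eq:transfo}. These papers rely on the general theory of one-dimensional hyperbolic systems, for which see \cite{BC}. We know of no earlier global existence or stabilization theorem for \eqref{eq:syst} with large data, even for one beam.

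Condition \eqref{T} is classical for linear networks of strings and beams \cite{LLS,DZ}. Chitour, Mazanti and Sigalotti \cite{CMS} proved that it characterizes exponential stability for linear wave networks with switching damping at the external nodes. Theorems \ref{thm:stab} and \ref{thm:conv} are a nonlinear counterpart of their result.

Several of our tools come from elsewhere. Tartar \cite{Tartar} exploited the absence of self-interaction in quadratic hyperbolic systems, and Bony \cite{Bony} used an interaction functional for discrete kinetic models. Step 2 in the proof of Proposition \ref{prop:bil} is a version of that device, in the form of the div-curl lemma of Zhou and Wang \cite{Zhou,WZ}. Step 1 is a sidewise energy estimate, a standard method for coefficients of bounded variation \cite{FZ}. The closest analogue of Theorem \ref{thm:wp} is the global existence of one-dimensional wave maps \cite{Gu}, whose stabilization is studied in \cite{KX,CKX}.

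The cross term $\ip{\bM v}{\bC z}$ of our Lyapunov functional is one of three choices proposed in \cite{R}, where the resulting cubic terms are estimated using smallness. We observe that for this choice they vanish. This reflects the balance law associated with translations along a rod \cite{MD}. We also let the weights jump at the joints, which avoids the sign conditions that restrict the argument of \cite{R} to stars.

\section{Structure of the nonlinearity}\label{sec:alg}

We fix an edge and a point $x$, and set $S=JQ=-A^{-1}$. Thus $Sy=(\bC z,\bM v)$.

\begin{lemma}\label{lem:alg}
For all $y,\tilde y\in\R^{12}$,
\begin{gather}
\ip{y}{QG(y,y)}=\ip{Sy}{QG(y,y)}=0,\label{eq:cancel}\\
|G(y,\tilde y)|^2\le C\big(\mathsf h\tilde{\mathsf e}+\mathsf e\tilde{\mathsf h}-2\,\mathsf j\,\tilde{\mathsf j}\big).\label{eq:null}
\end{gather}
Here $\mathsf e=\ip y{Qy}$, $\mathsf j=\ip y{Jy}$ and $\mathsf h=\ip y{\Lambda y}$ with $\Lambda=JQ^{-1}J$. A tilde marks the same quantities for $\tilde y$, and $C$ is independent of $x$.
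\end{lemma}

\begin{proof}
The Lie bracket of rigid motions,
\[
[a,b]=-L(a)^\tr b=(a_2\times b_1+a_1\times b_2,\ a_2\times b_2),
\]
is antisymmetric. Hence the trilinear form
\[
\Omega(y,\tilde y,\check y)=\ip z{[\tilde v,\check v]}+\ip{\tilde z}{[\check v,v]}+\ip{\check z}{[v,\tilde v]}
\]
on $\R^{12}$ is alternating. By \eqref{eq:g},
\begin{align*}
\Omega(Sy,y,\check y)&=\ip{\bM v}{[v,\check v]}-\ip z{[\bC z,\check v]}-\ip{\check z}{[v,\bC z]}\\
&=\ip{L(\bC z)z-L(v)\bM v}{\check v}+\ip{L(v)^\tr\bC z}{\check z}=\ip{QG(y,y)}{\check y}.
\end{align*}
Taking $\check y=y$ and $\check y=Sy$ gives \eqref{eq:cancel}. By polarization,
\[
2\ip{QG(y,\tilde y)}{\check y}=\Omega(Sy,\tilde y,\check y)-\Omega(y,S\tilde y,\check y).
\]
So $G(y,\tilde y)$ is a linear function, with bounded coefficients, of the matrix
\[
(Sy)\tilde y^\tr-y(S\tilde y)^\tr=S\,\Xi\,S^\tr,\qquad\text{where }\ \Xi=(Ay)\tilde y^\tr-y(A\tilde y)^\tr.
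\]
We have $|Q^{1/2}y|^2=\mathsf e$, $|Q^{1/2}Ay|^2=\mathsf h$ and $\ip{Q^{1/2}Ay}{Q^{1/2}y}=-\mathsf j$. The squared Frobenius norm of $Q^{1/2}\Xi Q^{1/2}$ is therefore $\mathsf h\tilde{\mathsf e}+\mathsf e\tilde{\mathsf h}-2\mathsf j\tilde{\mathsf j}$, which proves \eqref{eq:null}.
\end{proof}

In particular, $G(y,\tilde y)=0$ whenever $y$ and $\tilde y$ lie in the same eigenspace of $A$: waves with equal speeds do not interact.

\section{Bilinear estimate and Proof of Theorem \ref{thm:wp}}\label{sec:wp}

\subsection{The linear system}

\begin{lemma}\label{lem:semigroup}
The operator $\cA$ generates a contraction semigroup on $\bL^2$, and
\begin{equation}\label{eq:diss}
(\cA y,y)_{\bL^2}=-\sum_n\ip{\nu_n}{K_n\nu_n}\qquad\text{for all }y\in D(\cA).
\end{equation}
\end{lemma}

\begin{proof}
Since $P_i$ is skew-symmetric, $(\cA y,y)_{\bL^2}=\sum_i[\ip{v_i}{z_i}]_0^{\ell_i}$. The nodal conditions turn this into \eqref{eq:diss}. Given $f\in\bL^2$, the $\bH^1$ solutions of the differential equations $y-Q^{-1}(Jy'+Py)=f$ form an affine space of dimension $12N$. Once the $\nu_n$ are eliminated, the nodal conditions are $12N$ linear equations on this space. For $f=0$ they have only the zero solution, by \eqref{eq:diss}. So they are solvable for every $f$. As $D(\cA)$ is dense, the Lumer--Phillips theorem applies.
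\end{proof}

For an interval $I=[t_0,t_1]$, let $X(I)$ be the space of functions
\[
u(t)=e^{(t-t_0)\cA}u(t_0)+\int_{t_0}^te^{(t-s)\cA}f(s)\,ds,\qquad u(t_0)\in\bL^2,\quad f\in L^1(I;\bL^2).
\]
We express this relation by writing $\partial_tu=\cA u+f$. The source $f$ is determined by $u$, and $X(I)$ is a Banach space for the norm
\[
\|u\|_{X(I)}=\|u(t_0)\|+\|f\|_{L^1(I;\bL^2)}.
\]
This norm dominates $\sup_I\|u(t)\|$. It does not increase under restriction to a subinterval, and it is subadditive when adjacent intervals are joined.

\begin{proposition}\label{prop:bil}
There exists $C_*$ such that, for $|I|\le1$ and $u,\tilde u\in X(I)$,
\[
\|G(u,\tilde u)\|_{L^2(I;\bL^2)}\le C_*\|u\|_{X(I)}\|\tilde u\|_{X(I)}.
\]
Consequently,
\begin{equation}\label{eq:bil}
\|G(u,\tilde u)\|_{L^1(I;\bL^2)}\le C_*|I|^{1/2}\|u\|_{X(I)}\|\tilde u\|_{X(I)}.
\end{equation}
\end{proposition}

\begin{proof}
We take $I=[0,T]$ and normalize both norms to $1$. By density and Fatou's lemma, we may assume that the initial values are in $D(\cA)$ and that the sources $f,\tilde f$ are in $C^1(I;\bL^2)$. Then $u,\tilde u\in C^1(I;\bL^2)\cap C^0(I;\bH^1)$. We work on one edge $[0,\ell]$, and form the quantities of Lemma \ref{lem:alg} with $u$ and $\tilde u$.

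The matrix $\Lambda$ has bounded variation. Mollification gives smooth symmetric matrices $\Lambda_\eps\to\Lambda$ a.e., uniformly bounded and uniformly positive definite, with $\int_0^\ell|\Lambda_\eps'|\le C$. Put $\mathsf h_\eps=\ip u{\Lambda_\eps u}$. The equation for $u$ yields two balance laws,
\begin{equation}\label{eq:laws}
\partial_t\mathsf e=\partial_x\mathsf j+2\ip u{Qf},\qquad
\partial_t\mathsf j=\partial_x\mathsf h_\eps+\mathsf r,
\end{equation}
where
\[
\mathsf r=-\ip u{\Lambda_\eps'u}+\mathsf s,\qquad
\mathsf s=2\ip u{(\Lambda-\Lambda_\eps)\partial_xu}+2\ip{Ju}{Q^{-1}Pu+f}.
\]
The first term of $\mathsf s$ tends to $0$ in $L^1_{x,t}$ by dominated convergence. Hence $\|\mathsf s\|_{L^1_{x,t}}\le C$ for all small $\eps$, with $C$ independent of $u$.

\emph{Step 1: Traces.} Let $F(x)=\int_0^T\mathsf h_\eps(x,t)\,dt$. The second law gives
\[
|F'|\le C|\Lambda_\eps'|F+|\mathsf j(\cdot,T)|+|\mathsf j(\cdot,0)|+\int_0^T|\mathsf s|\,dt.
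\]
The last three terms are bounded by $C$ in $L^1(0,\ell)$. Moreover, $\min F\le\ell^{-1}\int_0^\ell F\le C$. Gronwall's inequality, applied from a point where $F$ is minimal, gives $F\le C$. Therefore
\begin{equation}\label{eq:trace}
\sup_x\int_0^T|u(x,t)|^2dt\le C,\qquad\|\mathsf r\|_{L^1_{x,t}}\le C.
\end{equation}
The same bounds hold for $\tilde u$.

\emph{Step 2: Interaction.} Let $\Pi(x,t)=\int_0^x\tilde{\mathsf e}(\xi,t)\,d\xi$, so that $0\le\Pi\le1$. By the first law,
\[
\partial_t\Pi=\tilde{\mathsf j}+\varrho,\qquad\varrho(x,t)=-\tilde{\mathsf j}(0,t)+2\int_0^x\ip{\tilde u}{Q\tilde f}\,d\xi,
\]
and $\int_0^T\sup_x|\varrho|\,dt\le C$ by \eqref{eq:trace}. The second law and an integration by parts give
\[
\frac{d}{dt}\int_0^\ell\Pi\,\mathsf j\,dx=-\int_0^\ell(\mathsf h_\eps\tilde{\mathsf e}-\mathsf j\tilde{\mathsf j})\,dx+(\Pi\mathsf h_\eps)(\ell,t)+\int_0^\ell(\varrho\,\mathsf j+\Pi\mathsf r)\,dx.
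\]
We integrate in time, use \eqref{eq:trace} and $\sup_t\int_0^\ell|\mathsf j|\,dx\le C$, and let $\eps\to0$. The result is
\[
\int_0^T\!\!\int_0^\ell(\mathsf h\tilde{\mathsf e}-\mathsf j\tilde{\mathsf j})\,dx\,dt\le C.
\]
Adding the same inequality with $u$ and $\tilde u$ exchanged, we conclude by \eqref{eq:null}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $|I|\le T$ and $\|a\|_{X(I)}\le r$. For any initial value in $\bL^2$ and any $f\in L^1(I;\bL^2)$, the equation $\partial_tu=\cA u+G(a,u)+f$ has a unique solution in $X(I)$, and
\[
\|u\|_{X(I)}\le C(r,T)\big(\|u(t_0)\|+\|f\|_{L^1(I;\bL^2)}\big).
\]
\end{lemma}

\begin{proof}
On a subinterval of length $\tau\le1$ with $C_*\tau^{1/2}r\le\frac12$, the Duhamel map is a $\frac12$-contraction by \eqref{eq:bil}. This gives the claim there, with constant $2$. The number of such subintervals needed to cover $I$ depends only on $r$ and $T$.
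\end{proof}

\subsection{Persistence of regularity}

\begin{lemma}\label{lem:reg}
Let $y$ be a solution on $[0,T)$ with a $k$-admissible datum, $k\ge1$. Then $y\in C^j([0,T);\bH^{k-j})$ for $0\le j\le k$, and $y(t)\in D(\cA)$ for all $t$. The functions $u_j=\partial_t^jy$, $j\le k$, belong to $X(I)$ for each compact interval $I\subset[0,T)$, and
\begin{equation}\label{eq:uj}
\partial_tu_j=\cA u_j+\sum_{l=0}^j\binom jlG(u_l,u_{j-l}),\qquad u_j(0)=y^j.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The time derivative for $k=1$.} As $y^0\in D(\cA)$, the constant function $y^0$ belongs to $X$, with source $-\cA y^0$. So $d=y-y^0$ solves
\[
\partial_td=\cA d+G(y+y^0,d)+y^1,\qquad d(0)=0.
\]
Lemma \ref{lem:linear} gives $\|d\|_{X([0,h])}=O(h)$. By \eqref{eq:bil}, it follows that $d(h)=\int_0^he^{s\cA}y^1ds+O(h^{3/2})$.

The quotients $u^h=h^{-1}(y(\cdot+h)-y)$ therefore fulfill $u^h(0)\to y^1$ as $h\downarrow0$. They solve
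\[
\partial_tu^h=\cA u^h+G(y(\cdot+h)+y,u^h).
\]
Translations are continuous in $L^1$, so $y(\cdot+h)\to y$ in $X([0,T'])$ for each $T'<T$. By Lemma \ref{lem:linear} and \eqref{eq:bil}, $u^h$ converges in this space to the solution $u_1$ of \eqref{eq:uj} with $j=1$. Hence $y\in C^1([0,T);\bL^2)$ and $\partial_ty=u_1$.

\emph{Step 2: The space derivative for $k=1$.} Let $f=G(y,y)$. At each Lebesgue point $t$ of $f$, Duhamel's formula shows that $h^{-1}(e^{h\cA}-1)y(t)\to u_1(t)-f(t)$. Thus $y(t)\in D(\cA)$ and $\cA y(t)=u_1(t)-f(t)$. The Gagliardo--Nirenberg inequality gives $\|f\|\le C\|y\|^{3/2}\|y\|_{\bH^1}^{1/2}$, whence
\[
\|y(t)\|_{\bH^1}\le C\big(\|u_1(t)\|+\|y(t)\|+\|y(t)\|^3\big).
\]
So $y$ is locally bounded in $\bH^1$. Being continuous in $\bL^2$, it is continuous for the uniform norm. Then $f$ is continuous in $\bL^2$, the identity $\cA y=u_1-f$ holds for all $t$, and $y\in C^0([0,T);\bH^1)$.

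\emph{Step 3: The case $k\ge2$.} Put $u_0=y$, and define $u_1,\dots,u_k$ successively as the solutions of \eqref{eq:uj} given by Lemma \ref{lem:linear}. The vector $U=(u_0,\dots,u_{k-1})$ solves $\partial_tU=\cA U+\mathbf G(U,U)$, where
\[
\mathbf G(U,\tilde U)_j=\sum_{l=0}^j\binom jlG(u_l,\tilde u_{j-l}),\qquad U(0)\in D(\cA)^k.
\]
Lemma \ref{lem:linear} and Steps 1 and 2 use only that $G$ is symmetric, bilinear, pointwise bounded, and fulfills \eqref{eq:bil}. They therefore apply to $\mathbf G$. It follows that $U$ is continuous in $D(\cA)^k$ and $C^1$ in $(\bL^2)^k$. Its time derivative solves $\partial_tV=\cA V+2\mathbf G(U,V)$ with $V(0)=(y^1,\dots,y^k)$. By Pascal's rule, $(u_1,\dots,u_k)$ solves the same problem. Hence $\partial_tu_j=u_{j+1}$, and
\begin{equation}\label{eq:ujx}
A\partial_xu_j=-u_{j+1}-\overline Bu_j+\sum_{l=0}^j\binom jlG(u_l,u_{j-l}),\qquad j\le k-1.
\end{equation}
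We claim that $u_j\in C^0([0,T);\bH^m)$ for $j\le k-m$. This is known for $m=1$. If it holds for some $m\le k-1$, then \eqref{eq:ujx} gives it for $m+1$, because $H^m$ is an algebra and the coefficients are in $W^{k-1,\infty}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}
Let $\|y^0\|\le r$, and choose $\tau\le1$ with $8C_*\tau^{1/2}r\le1$. By \eqref{eq:bil}, the Duhamel map sends the ball of radius $2\|y^0\|$ in $X([0,\tau])$ to itself and is a $\frac12$-contraction there. This gives a solution on $[0,\tau]$. The difference of two solutions $y,\tilde y$ solves $\partial_tu=\cA u+G(y+\tilde y,u)$. So Lemma \ref{lem:linear} gives uniqueness and Lipschitz dependence on the datum.

If $y^0\in D(\cA)$, then Lemma \ref{lem:reg}, \eqref{eq:cancel} and \eqref{eq:diss} yield
\begin{equation}\label{eq:energy}
\frac d{dt}\|y\|^2=-2\sum_n\ip{\nu_n}{K_n\nu_n}\le0.
\end{equation}
By density, $\|y(t)\|$ is nonincreasing for every $y^0\in\bL^2$. The construction can thus be repeated indefinitely with the same $\tau$. The resulting global solution fulfills
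\begin{equation}\label{eq:Xbound}
\|y\|_{X([t,t+T])}\le C(r,T)\|y(t)\|\qquad\text{for all }t\ge0.
\end{equation}
With Lemma \ref{lem:linear}, this extends the Lipschitz dependence to $[0,T]$. The regularity statement is Lemma \ref{lem:reg}.\qed

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\subsection{Decay of the energy}
We first construct a weight on each edge.

\begin{lemma}\label{lem:weight}
Consider an edge $[0,\ell]$, with its ends labelled $x^-,x^+$ in either order. There exist $w\in L^\infty(0,\ell)$ and $C_1>0$ such that, for all $u\in H^1(0,\ell;\R^{12})$,
\[
2\int_0^\ell w\,\ip{Su}{Ju'+Pu}\,dx\le C_1|u(x^+)|^2-|u(x^-)|^2-\int_0^\ell|u|^2dx.
\]
\end{lemma}

\begin{proof}
Choose $c\in(0,1]$ and $\kappa\ge0$ such that $Q\ge cI$ and $2|\ip{Su}{Pu}|\le\kappa|u|^2$. Take smooth, symmetric, uniformly bounded matrices $Q_\eps\ge cI$ with $Q_\eps\to Q$ a.e.\ and $\int_0^\ell|Q_\eps'|\le C$. Let $\sigma$ be the sign of $x^+-x^-$, and set
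\[
w_\eps(x)=\frac\sigma c\exp\Big(\frac\sigma c\int_{x^-}^x\big(1+\kappa+|Q_\eps'|\big)\Big).
\]
The function $w_\eps$ is increasing, $c^{-1}\le|w_\eps|\le C$, and $(w_\eps Q_\eps)'\ge(1+\kappa)|w_\eps|I$. Integration by parts gives
\[
2\int_0^\ell w_\eps\ip{Q_\eps u}{u'}\,dx\le C_1|u(x^+)|^2-|u(x^-)|^2-(1+\kappa)\int_0^\ell|w_\eps||u|^2dx,
\]
with $C_1$ independent of $\eps$. By Helly's theorem, $w_\eps$ converges pointwise along a subsequence to some $w$ with $|w|\ge1$. We pass to the limit and use $\ip{Su}{Ju'}=\ip{Qu}{u'}$. The term containing $P$ is absorbed by the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} a)]
\emph{Step 1: The functional.} Take as root the simple node that is not controlled, or any simple node if all are controlled. Let $x_i^-$ be the end of the edge $i$ closer to the root, and $x_i^+$ the other end. Let $d_i$ be the number of edges between $x_i^-$ and the root. Lemma \ref{lem:weight} provides weights $w_i$, with a common constant $C_1$. For $\theta\ge1$ and $\rho>0$ to be chosen, define
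\[
\cL(y)=\rho\|y\|^2+2\sum_{i\in\cI}\theta^{d_i}\int_0^{\ell_i}w_i\ip{\bM_iv_i}{\bC_iz_i}\,dx.
\]
Let $y^0\in D(\cA)$. By the second identity in \eqref{eq:cancel},
\[
\partial_t\ip{\bM v}{\bC z}=\ip{Sy}{Q\partial_ty}=\ip{Sy}{J\partial_xy+Py}
\]
on each edge, with no cubic term. Hence \eqref{eq:energy} and Lemma \ref{lem:weight} give
\[
\frac d{dt}\cL(y)\le-\sum_i\int_0^{\ell_i}|y_i|^2dx+\mathcal R,
\]
where
\[
\mathcal R=-2\rho\sum_n\ip{\nu_n}{K_n\nu_n}+\sum_i\theta^{d_i}\big(C_1|y_i(x_i^+)|^2-|y_i(x_i^-)|^2\big).
\]

\emph{Step 2: Boundary terms.} We group the terms of $\mathcal R$ by nodes. Those at the root are nonpositive. Any other node $n$ is the end $x_i^+$ of exactly one edge $i$, and the end $x_l^-$ of the remaining edges $l\in\cI^n$. For these, $d_l=d_i+1$.

If $n$ is multiple, there is at least one such $l$. The nodal conditions then express $\nu_n$, $v_i(x_i^+)$ and $z_i(x_i^+)$ linearly in terms of the $y_l(x_l^-)$. So, for a constant $C_2$ valid at all multiple nodes,
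\[
|y_i(x_i^+)|^2\le C_2\sum_{l\in\cI^n\setminus\{i\}}|y_l(x_l^-)|^2.
\]
With $\theta=\max(1,C_1C_2)$, the contribution of every multiple node is nonpositive.

If $n$ is simple, it is controlled. Then $|y_i(x_i^+)|^2=|\nu_n|^2+|K_n\nu_n|^2\le C\ip{\nu_n}{K_n\nu_n}$. Its contribution is nonpositive once $\rho$ is large. Thus $\mathcal R\le0$.

\emph{Step 3: Conclusion.} Increasing $\rho$, we also have $\frac\rho2\|y\|^2\le\cL(y)\le2\rho\|y\|^2$. Then $\frac d{dt}\cL\le-2\beta_0\cL$ for some $\beta_0>0$ that depends only on the network. Hence $\|y(t)\|\le2e^{-\beta_0t}\|y^0\|$. This extends to all $y^0\in\bL^2$ by density and Theorem \ref{thm:wp}. The same computation applies to $e^{t\cA}y^0$, so $\beta_0$ is a linear decay rate.
\end{proof}

\subsection{Higher norms and the decay rate}
The next lemma, proved in Appendix \ref{app}, compares time and space derivatives.

\begin{lemma}\label{lem:tame}
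Let $y^0\in\bH^k$ with $\|y^0\|\le r$. For $1\le j\le k$, the functions \eqref{eq:yj} fulfill
\[
C(r)^{-1}\|y^0\|_{\bH^j}\le\|y^0\|+\|y^j\|\le C(r)\|y^0\|_{\bH^j}.
\]
\end{lemma}

The following two statements hold on any network.

\begin{lemma}\label{lem:upgrade}
Let $\beta$ be a linear decay rate. If $y^0$ is $k$-admissible and $\sum_{m=0}^\infty\|y(m)\|\le r$, then $\|y(t)\|_{\bH^k}\le C(r,\beta)e^{-\beta t}\|y^0\|_{\bH^k}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Constants may depend on $r$ and $\beta$. Write $[u]_m=\|u\|_{X([m,m+1])}$. By \eqref{eq:Xbound}, $\sum_m[y]_m\le C$. Suppose that $\partial_tu=\cA u+G(a,u)+f$ with $a=y$ or $a=2y$, and put $f_m=\|f\|_{L^1(m,m+1;\bL^2)}$. Lemma \ref{lem:linear} gives $[u]_m\le C(\|u(m)\|+f_m)$. Duhamel's formula and \eqref{eq:bil} give
\[
e^{\beta m}\|u(m)\|\le C\Big(\|u(0)\|+\sum_{l<m}e^{\beta l}\big([y]_l[u]_l+f_l\big)\Big).
\]
Since $[y]_l$ is summable, the discrete Gronwall inequality yields
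\begin{equation}\label{eq:weighted}
\sup_me^{\beta m}[u]_m\le C\Big(\|u(0)\|+\sum_me^{\beta m}f_m\Big).
\end{equation}

Let $b_j=\sup_me^{\beta m}[\partial_t^jy]_m$. With $u=a=y$ and $f=0$, we get $b_0\le C\|y^0\|$. For $1\le j\le k$, we apply \eqref{eq:weighted} to \eqref{eq:uj}, with $a=2y$ and $f=\sum_{0<l<j}\binom jlG(u_l,u_{j-l})$. By \eqref{eq:bil}, $f_m\le Ce^{-2\beta m}\sum_{0<l<j}b_lb_{j-l}$. Therefore
\[
b_j\le C\Big(\|y^j\|+\sum_{0<l<j}b_lb_{j-l}\Big).
\]
By interpolation, $\|y^0\|_{\bH^l}\|y^0\|_{\bH^{j-l}}\le C\|y^0\|\|y^0\|_{\bH^j}$. With Lemma \ref{lem:tame}, induction gives $b_j\le C\|y^0\|_{\bH^j}$.

Finally, by \eqref{eq:ujx}, the $u_j(t)$ are obtained from $y(t)$ through the recursion \eqref{eq:yj}. So Lemma \ref{lem:tame} gives $\|y(t)\|_{\bH^k}\le Ce^{-\beta t}(b_0+b_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} b)]
By a), $\sum_m\|y(m)\|\le Cr$. Hence Lemma \ref{lem:upgrade} applies.
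\end{proof}

\begin{proposition}\label{prop:lin}
Let $k\ge0$. System \eqref{eq:syst} is locally $\bH^k$ exponentially stable with rate $\beta$ if and only if $\beta$ is a linear decay rate.
\end{proposition}

\begin{proof}
For $\|y^0\|\le1$, \eqref{eq:bil} and \eqref{eq:Xbound} give
\begin{equation}\label{eq:quad}
\|y(t)-e^{t\cA}y^0\|\le C(t)\|y^0\|^2.
\end{equation}
Let $\beta$ be a linear decay rate, and choose an integer $T$ with $\|e^{T\cA}\|\le\frac14$. For small data, \eqref{eq:quad} gives $\|y(T)\|\le\frac12\|y^0\|$. Iterating, we find $\sum_m\|y(m)\|\le2T\|y^0\|$, and Lemma \ref{lem:upgrade} gives local stability with rate $\beta$.

Conversely, assume local stability with rate $\beta$, and let $\phi\in D(\cA^k)\subset\bH^k$. We claim that there are $k$-admissible data $y^0=\eps\phi+\pi_\eps$ with $\|\pi_\eps\|_{\bH^k}=O(\eps^2)$. For $k\le1$, take $\pi_\eps=0$. In general, at an end of an edge, $y^j$ equals $(-A)^j\partial_x^jy^0$ plus a polynomial in the lower derivatives of $y^0$. The linear part of $y^j$ is the differential expression $\cA^jy^0$. Since $A$ is invertible, we can successively choose end values $\partial_x^j\pi_\eps=O(\eps^2)$, $j\le k-1$, so that $y^j=\eps\cA^j\phi$ at all ends. Hermite interpolation on each edge then gives $\pi_\eps$.

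For these data, \eqref{eq:quad} shows that $\eps^{-1}y(t)\to e^{t\cA}\phi$ in $\bL^2$. By weak lower semicontinuity, $\|e^{t\cA}\phi\|_{\bH^k}\le\eta e^{-\beta t}\|\phi\|_{\bH^k}$. Now $(1-\cA)^k$ is an isomorphism from $D(\cA^k)$, with the $\bH^k$ norm, onto $\bL^2$, and it commutes with the semigroup. So $\beta$ is a linear decay rate.
\end{proof}

\begin{remark}\label{rem:overshoot}
In Theorem \ref{thm:stab} b), $\eta_1$ cannot in general be chosen independently of $r$. Take one beam with $\bM=\bC=I$, and $y^0=\lambda\chi(x)(e_1,e_2,0,0)$ with $0\ne\chi\in C_c^\infty(0,\ell)$. The function $u^\lambda(x,s)=\lambda^{-1}y(x,s/\lambda)$ solves $\partial_su^\lambda=\lambda^{-1}\cA u^\lambda+G(u^\lambda,u^\lambda)$. A uniform $\eta_1$ would bound $u^\lambda(s)$ in $\bH^1$, uniformly in $s$ and $\lambda$. By Gronwall's inequality, $u^\lambda(s)$ would then converge in $\bL^2$, as $\lambda\to\infty$, to the solution of $\partial_su=G(u,u)$, which is
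\[
u=\chi\,\big(\cos(s\chi)e_1+\sin(s\chi)e_3,\ e_2,\ 0,\ 0\big).
\]
But $|\partial_xu|\ge s|\chi\chi'|$, so $u(s)$ is unbounded in $\bH^1$, a contradiction.
\end{remark}

\begin{remark}\label{rem:holder}
Take a straight beam with $R=I$, $\bM=m(x)I$ and $\bC=I$, clamped at $0$ and controlled at $\ell$ with $K=I$. Its axial motions $y=(u_te_1,0,u_xe_1,0)$ solve the linear equation $mu_{tt}=u_{xx}$. Let $\varphi$ solve this equation with the same data and Dirichlet conditions at both ends. The energy identity for $u-\varphi$ gives $\int_0^Tu_t(\ell,t)^2dt\le\int_0^T\varphi_x(\ell,t)^2dt$. So exponential decay implies that, for large $T$, the last integral controls the energy of $\varphi$. Castro and Zuazua \cite{CZ} constructed a positive density $m$, H\"older continuous of every order less than $1$, for which this observability inequality fails for all $T$. Hence Theorem \ref{thm:stab} is false for H\"older coefficients.
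\end{remark}

\subsection{Positions and rotations}
Let $p_i$ be the centerlines at rest. They fulfill $p_i'=R_ie_1$ and meet at the nodes. A configuration $(\bp_i,\bR_i)_{i\in\cI}$ \emph{respects the joints} if, at each node $n$, the values of $\bp_i$ and $\bR_iR_i^\tr$ do not depend on $i\in\cI^n$.

\begin{corollary}\label{cor:geb}
Assume \eqref{T}, $\bM_i,\bC_i\in C^1$ and $R_i\in C^2$, and let $\beta$ be a linear decay rate. Let $(\bp_i^0,\bR_i^0)$ be a $C^2$ configuration that respects the joints. Let $y^0$ be $2$-admissible, with $z^0$ given by \eqref{eq:transfo}. Then there is a unique global motion $(\bp_i,\bR_i)$ that starts from this configuration and is related to the solution $y$ by \eqref{eq:transfo}. It respects the joints, and there are $O\in\mathrm{SO}(3)$ and $q\in\R^3$ such that
\[
\|\bp_i(t)-Op_i-q\|_{C^1}+\|\bR_i(t)-OR_i\|_{C^1}\le C(y^0,\beta)e^{-\beta t},\qquad i\in\cI,\ t\ge0.
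\]
\end{corollary}

\begin{proof}
The reconstruction of the motion is due to \cite{RL,LRW}, and we recall it briefly. By Theorem \ref{thm:wp}, $y$ is $C^1$ in $(x,t)$. On each edge, write
\[
\gamma=\begin{bmatrix}\bR&\bp\\0&1\end{bmatrix},\qquad\iota(a)=\begin{bmatrix}\widehat a_2&a_1\\0&0\end{bmatrix},\qquad\xi=(e_1,\Upsilon)+\bC z.
\]
Then \eqref{eq:transfo} reads $\partial_t\gamma=\gamma\iota(v)$ and $\partial_x\gamma=\gamma\iota(\xi)$. We define $\gamma$ by the first equation. The last six equations of the IGEB model are $\partial_t\xi=\partial_xv+[\xi,v]$, and $\iota$ maps brackets to commutators. So $\Delta=\partial_x\gamma-\gamma\iota(\xi)$ solves $\partial_t\Delta=\Delta\iota(v)$ with $\Delta(\cdot,0)=0$, and vanishes. At a node $n$, the matrices $\gamma_i\diag(R_i^\tr,1)$, $i\in\cI^n$, all solve $\partial_t\Gamma=\Gamma\iota(\nu_n)$ with the same initial value. Thus the joints are respected.

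By Theorem \ref{thm:stab}, $\sup_x|y(x,t)|\le Ce^{-\beta t}$. Hence $\gamma$ and $\partial_x\gamma$ converge uniformly at this rate. The limit has zero strain, so on each edge it is a rigid displacement of $(p_i,R_i)$. Since it respects the joints, this displacement is the same on all edges.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

By Proposition \ref{prop:lin}, parts a) and b) follow once we show that $\|e^{t\cA}\|=1$ for all $t$. We complexify $\bL^2$, which does not change this norm.

\subsection{High frequencies on one beam}
Assume that the coefficients are nonresonant, and fix an edge. As the eigenvalues are simple, $\bC^{1/2}\bM\bC^{1/2}=U\mu^2U^\tr$ with $\mu=\diag(\mu_1,\dots,\mu_6)$ and $U$ orthogonal, both of class $C^1$. Put
\[
F=\bC^{1/2}U\mu^{-1/2},\qquad a=F^{-1}v,\qquad b=F^\tr z,\qquad\mathbf T=\int_0^\ell\mu\,dx.
\]

\begin{lemma}\label{lem:wkb}
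The transfer matrices of the equation
\begin{equation}\label{eq:ode}
Jy'+Py=\ii\omega Qy
\end{equation}
between any two points of $[0,\ell]$ are bounded uniformly in $\omega\in\R$. In the variables $(a,b)$, the transfer matrix from $0$ to $\ell$ is
\[
\begin{bmatrix}\cos\omega\mathbf T&\ii\sin\omega\mathbf T\\ \ii\sin\omega\mathbf T&\cos\omega\mathbf T\end{bmatrix}+o(1)\qquad\text{as }\omega\to\infty.
\]
\end{lemma}

\begin{proof}
We have $F^\tr\bM F=F^{-1}\bC(F^{-1})^\tr=\mu$. With $Z=F^{-1}(\bE^\tr F-F')$, equation \eqref{eq:ode} becomes
\[
a'=\ii\omega\mu b+Za,\qquad b'=\ii\omega\mu a-Z^\tr b.
\]
The Riemann invariants $r^\pm=a\pm b$ thus solve
\[
(r^\pm)'=\pm\ii\omega\mu r^\pm+\tfrac12(Z-Z^\tr)r^\pm+\tfrac12(Z+Z^\tr)r^\mp.
\]
Set $\zeta^\pm=\exp(\mp\ii\omega\int_0^x\mu)\,r^\pm$. Then $\zeta'=\Gamma_\omega\zeta$ with $\Gamma_\omega$ uniformly bounded, which proves the first claim.

The diagonal of $\Gamma_\omega$ vanishes, because $Z-Z^\tr$ is skew-symmetric. Every other entry is a fixed bounded function times $e^{\ii\omega\varphi}$, where $\varphi'$ is a difference of two distinct functions among the $\pm\mu_j$. In particular, $\varphi'$ has no zero. By the Riemann--Lebesgue lemma and equicontinuity, $\Sigma_\omega(x)=\int_0^x\Gamma_\omega$ tends to $0$ uniformly. An integration by parts gives
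\[
\zeta(\ell)-\zeta(0)=\Sigma_\omega(\ell)\zeta(\ell)-\int_0^\ell\Sigma_\omega\Gamma_\omega\zeta\,dx=o(1)|\zeta(0)|.
\]
Returning to $(a,b)$ proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}
\emph{Step 1: Proof of a).} Take a cycle, or a path joining two clamped nodes, and choose a direction of travel along it. On its edges, set $v_i=0$ and $z_i=\pm(0,R_i^\tr e_1)$, with the sign $+$ if the edge is travelled from $0$ to $\ell_i$. Set $y_i=0$ on the other edges. Then $z_i'+\bE_iz_i=0$, and the nodal conditions hold. So $\cA$ has a nontrivial kernel.

\emph{Step 2: Proof of b).} By a), we may assume that the graph is a tree. It contains a path joining two simple nodes $n_0,n_1$, each of them free or clamped. If the path has one edge, it is the whole network, and the semigroup is isometric by \eqref{eq:diss}. Otherwise, each edge of the path has at most one free end. Kronecker's theorem gives a sequence $\omega\to\infty$ along which, modulo $2\pi$ and for all $j$,
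\[
\omega T_{ij}\to\begin{cases}\pi/2&\text{if $i$ is an edge of the path with a free end,}\\0&\text{if $i$ is any other edge of the path.}\end{cases}
\]
By Lemma \ref{lem:wkb}, the transfer matrices across these edges converge. In the first case, the limit exchanges the subspaces $\{v=0\}$ and $\{z=0\}$. In the second case, it preserves them.

At $n_0$, fix a nonzero value of $y$, with $z=0$ if $n_0$ is free and $v=0$ if it is clamped. Solve \eqref{eq:ode} along the path. At each interior node, pass to the next edge by requiring that $\overline R_iv_i$ be continuous and that $\sum\tau_i^n\overline R_iz_i=0$, the sum being over the two edges of the path. Extend by zero to the other edges. This defines $\psi_\omega\in\bH^1$, with $\|\psi_\omega\|\ge c>0$ by Lemma \ref{lem:wkb}.

By the choice of the sequence, the velocity of $\psi_\omega$ tends to $0$ at every interior node of the path. The condition at $n_1$ also holds up to $o(1)$. We remove these defects one by one. Let $\delta=o(1)$ be the defect at an end of an edge of the path: $\delta=(v,0)$ at an interior or clamped node, and $\delta=(0,z)$ at a free node. On that edge we subtract $\chi Y$, where $Y$ solves \eqref{eq:ode} with value $\delta$ at that end. Here $\chi$ is a fixed smooth function, equal to $1$ at that end and to $0$ at the other. The error this creates in \eqref{eq:ode} is $\chi'JY=o(1)$.

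The corrected function $\phi_\omega$ has zero velocity and balanced forces and moments at all multiple nodes. It therefore belongs to $D(\cA)$, whatever the matrices $K_n$ there. Moreover, $\|\phi_\omega\|\ge c/2$ for large $\omega$, and
\[
\|e^{t\cA}\phi_\omega-e^{\ii\omega t}\phi_\omega\|\le t\,\|(\cA-\ii\omega)\phi_\omega\|\to0.
\]
Hence $\|e^{t\cA}\|=1$.

\emph{Step 3: Proof of c).} Simplicity of the eigenvalues on $[0,\ell_i]$ is an open condition. So is the failure of any one rational relation between the $T_{ij}$. The set is thus a $G_\delta$.

For density, we keep $\bC_i$ fixed and perturb $\Theta_i=\bC_i^{1/2}\bM_i\bC_i^{1/2}$. The real symmetric matrices with eigenvalue multiplicities $m_1,\dots,m_s$ form a submanifold of codimension $\sum_l(m_l(m_l+1)/2-1)$. So the set $\mathcal S$ of those with a repeated eigenvalue is a finite union of submanifolds of codimension at least $2$, as observed by von Neumann and Wigner \cite{vNW}. The image of the $C^1$ map $(x,\Theta)\mapsto\Theta-\Theta_i(x)$ on $[0,\ell_i]\times\mathcal S$ has measure zero. Adding to $\Theta_i$ a small constant symmetric matrix outside this image makes its eigenvalues simple for every $x$.

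Then $\Theta_i=U_i\mu_i^2U_i^\tr$ with $U_i$ and $\mu_i$ of class $C^m$. We finally replace $\mu_{ij}$ by $\mu_{ij}+\delta_{ij}$. For almost all small constants $(\delta_{ij})$, the new travel times $T_{ij}+\ell_i\delta_{ij}$ are rationally independent.\qed

\begin{remark}\label{rem:resonant}
Part b) can fail for resonant coefficients. Join two collinear straight beams of length $\ell<\frac14$, with $R_i=I$ and $\bM_i=\bC_i=I$. Take $K=2I$ at the joint, clamp one outer end and leave the other free. Then \eqref{T} fails.

Suppose first that $P$ is omitted. Velocity waves $a,b$ arriving at the joint produce the outgoing waves $\frac12(b-a)$ and $\frac12(a-b)$. The outer ends reflect them with opposite signs, so they return equal and produce no further wave. That semigroup therefore vanishes at time $4\ell$. Since $|P|=1$, Duhamel's formula gives $\|e^{4\ell\cA}\|\le4\ell<1$. By Proposition \ref{prop:lin}, this network is locally exponentially stable.
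\end{remark}

\section{Conclusion}

The quadratic term of the IGEB model is no obstacle to global existence, nor to global stabilization under \eqref{T}. It vanishes on waves of equal speed, which makes the system well-posed in the energy space. It also drops out of the Lyapunov functional, so the energy estimate is the same as for the linear system. In particular, the question raised in \cite{R} has a positive answer: one control can be removed, on any tree and for data of any size.

One case is not settled here. Consider a tree that violates \eqref{T}, has at most one clamped node, and has coefficients that are not nonresonant. Proposition \ref{prop:lin} reduces its local stability to a linear problem, and Remark \ref{rem:resonant} shows that local stability can hold. We do not know whether such a network can ever fulfill the global estimate of Theorem \ref{thm:stab} a).

\appendix
\section{Proof of Lemma \ref{lem:tame}}\label{app}

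By induction on \eqref{eq:yj}, the difference $y^j-(-A)^j\partial_x^jy^0$ is a finite sum of multilinear expressions in $\partial_x^{a_1}y^0,\dots,\partial_x^{a_m}y^0$, with $m\ge1$ and coefficients in $W^{k-j,\infty}$. In each of them, $a=a_1+\dots+a_m$ fulfills
\[
a\le j-1,\qquad a+m-1\le j.
\]
The Gagliardo--Nirenberg inequality gives
\[
\|\partial_x^{a_l}y^0\|_{L^{2m}}\le C\|y^0\|^{1-\vartheta_l}\|y^0\|_{\bH^j}^{\vartheta_l},\qquad\vartheta_l=\frac1j\Big(a_l+\frac12-\frac1{2m}\Big).
\]
The sum $\vartheta=\sum_l\vartheta_l=\frac1j(a+\frac{m-1}2)$ is less than $1$, by the two constraints above. By the inequalities of H\"older and Young, each expression therefore has $\bL^2$ norm at most
\[
Cr^{m-1}\|y^0\|^{1-\vartheta}\|y^0\|_{\bH^j}^{\vartheta}\le\eps\|y^0\|_{\bH^j}+C(\eps,r)\|y^0\|
\]
for any $\eps>0$. The matrices $A$ and $A^{-1}$ are bounded, and $\|y^0\|+\|\partial_x^jy^0\|$ is an equivalent norm on $\bH^j$. Taking $\eps$ small gives both inequalities.\qed

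\begin{thebibliography}{99}

\bibitem{Artola} M. Artola, C. Rodriguez, A. Wynn, R. Palacios and G. Leugering, Optimisation of region of attraction estimates for the exponential stabilisation of the intrinsic geometrically exact beam model, \emph{IEEE Conference on Decision and Control}, 2021. arXiv:2110.06002.

\bibitem{BC} G. Bastin and J.-M. Coron, \emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems}, Birkh\"auser, 2016.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 1987.

\bibitem{CZ} C. Castro and E. Zuazua, Concentration and lack of observability of waves in highly heterogeneous media, \emph{Arch. Ration. Mech. Anal.} 164 (2002), 39--72.

\bibitem{CMS} Y. Chitour, G. Mazanti and M. Sigalotti, Stability of non-autonomous difference equations with applications to transport and wave propagation on networks, \emph{Netw. Heterog. Media} 11 (2016), 563--601.

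\bibitem{CKX} J.-M. Coron, J. Krieger and S. Xiang, Global controllability and stabilization of the wave maps equation from a circle to a sphere, arXiv:2307.08329.

\bibitem{DZ} R. D\'ager and E. Zuazua, \emph{Wave Propagation, Observation and Control in 1-d Flexible Multi-Structures}, Springer, 2006.

\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, On the null controllability of the one-dimensional heat equation with BV coefficients, \emph{Comput. Appl. Math.} 21 (2002), 167--190.

\bibitem{Gu} C.-H. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, \emph{Comm. Pure Appl. Math.} 33 (1980), 727--737.

\bibitem{Hodges} D. H. Hodges, Geometrically exact, intrinsic theory for dynamics of curved and twisted anisotropic beams, \emph{AIAA J.} 41 (2003), 1131--1137.

\bibitem{KX} J. Krieger and S. Xiang, Semi-global controllability of a geometric wave equation, arXiv:2205.00915.

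\bibitem{LLS} J. E. Lagnese, G. Leugering and E. J. P. G. Schmidt, \emph{Modeling, Analysis and Control of Dynamic Elastic Multi-Link Structures}, Birkh\"auser, 1994.

\bibitem{LRW} G. Leugering, C. Rodriguez and Y. Wang, Nodal profile control for networks of geometrically exact beams, \emph{J. Math. Pures Appl.} 155 (2021), 111--139.

\bibitem{MD} J. H. Maddocks and D. J. Dichmann, Conservation laws in the dynamics of rods, \emph{J. Elasticity} 34 (1994), 83--96.

\bibitem{vNW} J. von Neumann and E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, \emph{Phys. Z.} 30 (1929), 467--470.

\bibitem{Reissner} E. Reissner, On finite deformations of space-curved beams, \emph{Z. Angew. Math. Phys.} 32 (1981), 734--744.

\bibitem{R} C. Rodriguez, Networks of geometrically exact beams: well-posedness and stabilization, \emph{Math. Control Relat. Fields} 12 (2022), 49--80. arXiv:2009.07183.

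\bibitem{Rthesis} C. Rodriguez, \emph{Control and stabilization of geometrically exact beams}, PhD thesis, FAU Erlangen-N\"urnberg, 2021. arXiv:2202.07531.

\bibitem{RL} C. Rodriguez and G. Leugering, Boundary feedback stabilization for the intrinsic geometrically exact beam model, \emph{SIAM J. Control Optim.} 58 (2020), 3533--3558.

\bibitem{Simo} J. C. Simo, A finite strain beam formulation. The three-dimensional dynamic problem. Part I, \emph{Comput. Methods Appl. Mech. Engrg.} 49 (1985), 55--70.

\bibitem{Tartar} L. Tartar, Some existence theorems for semilinear hyperbolic systems in one space variable, MRC Technical Summary Report, University of Wisconsin, 1980.

\bibitem{WZ} S. Wang and Y. Zhou, Physical space approach to wave equation bilinear estimates revisit, arXiv:2303.13081.

\bibitem{Zhou} Y. Zhou, 1+2 dimensional radially symmetric wave maps revisit, arXiv:2302.09954.

\end{thebibliography}
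\end{document}
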